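# Horizons and their fluids: exact spacetimes for soft hairy fluid/gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

Near a horizon, the Einstein equations reduce to the incompressible Navier–Stokes equation. This has so far been a statement about formal expansions, known only to low order for curved horizons. We turn it into a theorem about exact solutions. For every smooth Navier–Stokes flow on any closed Riemannian manifold, and any cosmological constant, we construct exact vacuum spacetimes with a regular horizon and a nearby cutoff surface. The surface obeys conformal boundary conditions up to an error smaller than every power of its distance to the horizon, and its Brown–York momentum density converges to the given flow on the whole prescribed time interval. The same holds for Dirichlet boundary conditions, previously found to be obstructed on compact horizons, provided one explicit integral never vanishes. For dissipative flows this proviso is also necessary.

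**Keywords:** fluid/gravity correspondence, soft hair, black hole physics, Navier–Stokes equation.

## 1 Introduction

A disturbed horizon behaves much like a viscous membrane [1, 2]. How literally may this picture be taken? Given a fluid flow, is there an actual spacetime behind it?

Bredberg, Keeler, Lysov and Strominger [3] fixed a flat metric on a timelike surface $\Sigma_c$ near a Rindler horizon. They showed that the vacuum Einstein Field Equations (EFE) then reduce perturbatively to the incompressible Navier–Stokes (NS) equation. Compère, McFadden, Skenderis and Taylor [4] extended this expansion to all orders.

Soft hairy horizons [5] carry a general metric $\Omega_{ij}(x)$. In the closing result of his thesis [6], published with da Rocha in [7], Ferreira-Martins obtained for them

$$
\partial_t v_i+v^j\nabla_jv_i+\nabla_iP=\nabla^2v_i+R_i{}^jv_j,\qquad \nabla^iv_i=0 . \tag{1}
$$

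Here the viscosity has been scaled to one. That derivation stops at the first orders. It assumes that $-r\,dt^2+2\,dt\,dr+\Omega$ is a vacuum solution, which forces $\Omega$ to be Ricci-flat. It also imposes the coordinate-dependent condition $\Omega^{ij}v^l\partial_l\Omega_{ij}=0$.

Eq. (1) has also been derived from a Petrov-type condition on $\Sigma_c$, without constructing the bulk [8]. The closest work to ours is that of Bredberg and Strominger [9], extended to de Sitter space in [10], which builds the bulk through three orders for the round sphere. They found that a fixed induced metric is obstructed by energy conservation, and fixed instead its conformal class and mean curvature. They left the extension to all orders open, and noted that obtaining true solutions by proving convergence could be difficult. The recent treatment of these boundary conditions in [11] is also perturbative.

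We go beyond these works in three ways.

1. The expansion exists to all orders, for any $\Omega$, any cosmological constant and any smooth solution of Eq. (1).
2. The Dirichlet obstruction disappears when the surface gravity is allowed to evolve. We find its evolution law and the condition under which this works.
3. The expansion is asymptotic to a family of *exact* solutions of the EFE, whether or not it converges. To our knowledge, this is new even for flat horizons.

Secs. 2 and 3 set up the problem, Sec. 4 builds the expansion, and Sec. 5 builds the exact solutions. The resulting theorem is stated in Sec. 6. Each section begins by saying what is original in it. Latin indices $i,j,l$ label the $D$ directions along a horizon section, primes denote $\partial_r$, dots denote $\partial_t$, and $16\pi G=1$.

## 2 The general setup

This section adapts the near-horizon scaling of [3, 9] to Gaussian null coordinates [12].

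Let $(S,\Omega)$ be a smooth, closed, connected Riemannian manifold of dimension $D\geq2$. Let $(v,P)$ be a smooth solution of Eq. (1) on $[0,t_*]\times S$. The EFE read $\mathrm{Ric}=\mu g$, with $\mu=2\Lambda/D$. On $M=[0,t_*]\times[-2,2]\times S$ we consider

$$
g=-\frac{f}{\lambda}\,dt^2+2\,dt\,dr+h_{ij}(dx^i-U^idt)(dx^j-U^jdt),\qquad f|_{r=0}=0 . \tag{2}
$$

The horizon is the null hypersurface $r=0$. The small parameter $\lambda>0$ is the square of the hydrodynamic parameter $\epsilon$ of [6].

The cutoff surface $\Sigma_c$ is $r=1+\lambda\beta(t,x)$. We require its induced metric to be

$$
\gamma=e^{2\lambda\varphi}\left(-d\tau^2+\Omega\right),\qquad d\tau=\sqrt{\alpha(t)/\lambda}\;dt . \tag{3}
$$

With $K$ the mean curvature of $\Sigma_c$, there are two boundary conditions of interest:

- **Dirichlet**, as in [3, 6]: $\varphi=0$.
- **Conformal**, as in [9]: $\alpha=1$ and $K=1/(2\sqrt\lambda)$, with $\varphi(t,x)$ free.

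In the Dirichlet case the induced metric is $-d\tau^2+\Omega$ for every $\alpha(t)>0$. The function $\alpha$ only relates the clock on $\Sigma_c$ to the clock of the fluid, and the EFE will determine it.

Finally, with $\sigma_{ij}=\nabla_{(i}v_{j)}$ and $R$ the scalar curvature of $\Omega$, define

$$
\mathcal E(t)=\int_S\left(\tfrac12v^2-R+2\Lambda\right),\qquad\text{so that}\qquad \dot{\mathcal E}=-2\int_S|\sigma|^2 . \tag{4}
$$

The second relation is the energy identity of Eq. (1).

## 3 The EFE near the horizon

This section arranges the EFE in a nested form, of the kind familiar from characteristic evolution [12, 13]. The curvature is computed in Appendix A.

Here $\nabla$, $R_{ij}$, traces and matrix products refer to $h$. Let $k=\partial_r$, $N=\partial_t+U$ and $\ell=N+(f/2\lambda)k$. The vectors $k$ and $\ell$ are null, and $g(k,\ell)=1$. On tensors along $S$ we write $\mathcal L_N=\partial_t+\mathcal L_U$. Define

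$$
X=\frac{h'}{2\lambda},\qquad w_i=h_{ij}(U^j)',\qquad B=\tfrac12\mathcal L_Nh,\qquad Y=B+\tfrac12fX , \tag{5}
$$

and

$$
\begin{aligned}
Q_{ij}&=R_{ij}-\mu h_{ij}-\nabla_{(i}w_{j)}-\tfrac12w_iw_j+\lambda\left(2XY+2YX-Y\operatorname{tr}X-X\operatorname{tr}Y\right)_{ij},\\
Z&=-R+(D-2)\mu+\tfrac32|w|^2+2\lambda\left(\operatorname{tr}X\operatorname{tr}Y-X^{ij}Y_{ij}\right).
\end{aligned}\tag{6}
$$

The *radial equations* are

$$
\begin{aligned}
h'&=2\lambda X,\\
w_i'&=\lambda\left(2\nabla^jX_{ij}-2\partial_i\operatorname{tr}X-w_i\operatorname{tr}X\right),\\
(U^i)'&=h^{ij}w_j,\\
Y_{ij}'&=\tfrac12Q_{ij}+\nabla_{(i}w_{j)},\\
f''&=\lambda Z ,
\end{aligned}\tag{7}
$$

and the *transport equation* is

$$
2\lambda\,\mathcal L_NX+(fX)'=Q . \tag{8}
$$

The data at $r=0$ are

$$
h=q,\quad w=-u,\quad U=V,\quad Y=\tfrac12(\partial_t+\mathcal L_V)q,\quad f=0,\quad f'=\kappa\equiv\alpha(t)+\lambda p(t,x). \tag{9}
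$$

The surface gravity is $\kappa/2\lambda$. Once $X$ is given, Eqs. (7) are linear ordinary differential equations, solved in the order written.

We may treat $Y$ as an independent unknown. Indeed, $B'_{ij}=\lambda\mathcal L_NX_{ij}+\nabla_{(i}w_{j)}$, so Eqs. (7) and (8) give $(Y-B-\frac12fX)'=0$. Eq. (9) then restores the last relation in Eq. (5).

Let $E=\mathrm{Ric}-\mu g$. By Appendix A, Eqs. (7)–(9) say that $E_{ij}$, $E(k,\partial_i)$ and $E(k,\ell)$ vanish. The remaining components are

$$
a\equiv E(k,k)=-\lambda(\operatorname{tr}X)'-\lambda^2|X|^2,\qquad c_i\equiv E(\ell,\partial_i),\qquad z\equiv E(\ell,\ell). \tag{10}
$$

At $r=0$, with $\Theta=\operatorname{tr}B$, the conditions $z=0$ and $c_i=0$ are the Raychaudhuri and Damour equations,

$$
\kappa\,\Theta=2\lambda\left(\mathcal L_N\Theta+|B|^2\right), \tag{11}
$$

$$
(\mathcal L_N+\Theta)u_i+\partial_i(p+2\Theta)-2\nabla^jB_{ij}=0 . \tag{12}
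$$

When Eqs. (7)–(9) hold, $E$ is traceless, and hence divergence-free by the Bianchi identity. With raised indices it equals $a\,\ell\otimes\ell+z\,k\otimes k+k\otimes c+c\otimes k$. The connection (A.1) then gives

$$
\begin{gathered}
\ell(a)+(\operatorname{tr}Y+f'/\lambda)\,a=0,\\
c_i'+\lambda c_i\operatorname{tr}X+\frac{a}{2\lambda}\partial_if=0,\qquad
z'+\lambda z\operatorname{tr}X+\nabla^ic_i-w^ic_i=0 .
\end{gathered}\tag{13}
$$

Suppose that $f$ has the sign of $r$. Along $\ell$ we have $dr/dt=f/2\lambda$, so its integral curves approach the horizon toward the past. They therefore stay in $M$ until they reach $t=0$. If $a=0$ there, Eqs. (13) give $a=0$, then $c_i=0$, then $z=0$ throughout $M$.

Thus, when $f$ has the sign of $r$, *all the EFE follow from Eqs. (7)–(9), the horizon constraints (11) and (12), and $a|_{t=0}=0$.*

## 4 The hydrodynamic expansion

The results of this section are original, except where noted. For flat $\Omega$, a different all-orders construction is given in [4].

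All fields are now formal series $\psi=\sum_n\lambda^n\psi_{(n)}$, with $q_{(0)}=\Omega$ and $\alpha_0\equiv\alpha_{(0)}>0$. In this section $\mathcal O(\lambda^m)$ denotes $\lambda^m$ times a power series of local differential expressions in the unknowns. Its $n$-th coefficient therefore involves only coefficients of order at most $n-m$.

### 4.1 Integrating away from the horizon

For any formal data (9), Eqs. (7) and (8) have a unique formal solution whose coefficients are polynomials in $r$. To see this, suppose all fields are known below order $n$. Eqs. (7) give $h_{(n)}$, $w_{(n)}$, $U_{(n)}$, $Y_{(n)}$ and $f_{(n)}$ by integration. Since $f_{(0)}=\alpha_0r$, Eq. (8) says that $\alpha_0(rX_{(n)})'$ is a known polynomial. This determines $X_{(n)}$.

The first terms are

$$
\begin{gathered}
h=q+2\lambda r\,\mathring Q/\alpha+\mathcal O(\lambda^2),\qquad U^i=V^i-r\,q^{ij}u_j+\mathcal O(\lambda),\\
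f=\kappa r+\tfrac12\lambda r^2\mathring Z+\mathcal O(\lambda^2),
\end{gathered}\tag{14}
$$

where, using the metric $q$,

$$
\mathring Q_{ij}=R_{ij}-\mu q_{ij}+\nabla_{(i}u_{j)}-\tfrac12u_iu_j,\qquad \mathring Z=-R+(D-2)\mu+\tfrac32|u|^2 .
$$

For this solution $a$ vanishes automatically. By Eq. (13), its lowest nonzero coefficient would obey $\frac12ra_{(n)}'+a_{(n)}=0$, which no nonzero polynomial does.

### 4.2 Imposing the boundary conditions

Eq. (3) is equivalent to the following conditions at $r=1+\lambda\beta$:

$$
h=e^{2\lambda\varphi}\Omega,\qquad h_{ij}U^j=\lambda\partial_i\beta,\qquad f=\alpha e^{2\lambda\varphi}+2\lambda^2\dot\beta+\lambda^3|\nabla\beta|^2 .
$$

By Eq. (14), these become

$$
\begin{gathered}
q=\Omega+2\lambda\left(\varphi\,\Omega-\mathring Q/\alpha\right)+\mathcal O(\lambda^2),\qquad V^i=\Omega^{ij}u_j+\mathcal O(\lambda),\\
\beta=2\varphi-(p+\tfrac12\mathring Z)/\alpha+\mathcal O(\lambda).
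\end{gathered}\tag{15}
$$

To this accuracy, $\mathring Q$ and $\mathring Z$ may be computed with $\Omega$ in place of $q$.

The unit normal $\mathbf n$ to the level sets of $r-\lambda\beta$ obeys $\sqrt\lambda\,\mathbf n=\sqrt f\,k+\lambda N/\sqrt f+\mathcal O(\lambda^2)$. Taking its divergence, with $\sqrt{-g}=\sqrt h$, we get

$$
2\sqrt{\lambda f}\,K=f'+\lambda\left(2f\operatorname{tr}X+2\operatorname{tr}B-N(f)/f\right)+\mathcal O(\lambda^2).
$$

On $\Sigma_c$, Eqs. (14) and (15) give $B=\mathcal O(\lambda)$, so that

$$
2\sqrt{\lambda\alpha}\,K=\alpha+\lambda\left(p+\mathring Z+2\operatorname{tr}\mathring Q-\dot\alpha/\alpha-\alpha\varphi\right)+\mathcal O(\lambda^2). \tag{16}
$$

The remaining boundary condition is therefore

$$
\varphi=0\quad\text{(Dirichlet)},\qquad\qquad \varphi=p+\mathring Z+2\operatorname{tr}\mathring Q+\mathcal O(\lambda)\quad\text{(conformal)}. \tag{17}
$$

Eqs. (15) and (17) determine $q,V,\varphi,\beta$ recursively from $(u,p,\alpha)$. Moreover, *$q_{(n)}$ and $V_{(n)}-u_{(n)}$ depend only on the coefficients of $(u,p,\alpha)$ of order below $n$.* It remains to choose $(u,p,\alpha)$ so that Eqs. (11) and (12) hold.

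### 4.3 The leading order

At order $\lambda^0$, Eq. (11) says $\nabla^iu_{(0)i}=0$. Eq. (12) then becomes Eq. (1), with

$$
u_{(0)}=v,\qquad p_{(0)}=P-\tfrac12v^2 .
$$

Here we used $\mathcal L_vv_i=v^j\nabla_jv_i+\frac12\nabla_iv^2$ and $2\nabla^j\sigma_{ij}=\nabla^2v_i+R_i{}^jv_j$. No restriction on $\Omega$ or $v$ arises.

At higher orders there is a global condition. In density form, Eq. (11) reads

$$
\partial_t\sqrt q+\partial_i(\sqrt q\,V^i)=2\lambda\sqrt q\,\kappa^{-1}\left(\mathcal L_N\Theta+|B|^2\right).
$$

At order $n$ this says $\nabla^iu_{(n)i}=s_n$, where $s_n$ depends only on lower orders. It is solvable exactly when $\int_Ss_n=0$, that is, when the area law

$$
\frac{d}{dt}\int\sqrt q\,d^Dx=2\lambda\int\sqrt q\,\kappa^{-1}\left(\mathcal L_N\Theta+|B|^2\right)d^Dx \tag{18}
$$

holds at order $n$. Since $\int_S\operatorname{tr}\mathring Q_{(0)}=-\mathcal E$, Eqs. (4) and (15) turn its first order into

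$$
\frac{d}{dt}\left(D\int_S\varphi_{(0)}+\frac{\mathcal E}{\alpha_0}\right)=-\frac{\dot{\mathcal E}}{\alpha_0}. \tag{19}
$$

In the conformal case, $\varphi_{(0)}=P+R-(D+2)\mu$, so Eq. (19) reads $D\,\partial_t\int_SP=-\partial_t\int_Sv^2$. This is Eq. (11) of [9]. It is met by adding a function of time to $P$.

In the Dirichlet case, multiplying Eq. (19) by $\mathcal E$ gives

$$
\frac{d}{dt}\,\frac{\mathcal E^2}{\alpha_0}=0 . \tag{20}
$$

If $\alpha_0$ is constant, this forces $\sigma_{ij}=0$, which is the obstruction found in [9]. But if $\mathcal E$ has no zero on $[0,t_*]$, Eq. (19) is solved by

$$
\alpha_0(t)=\left(\frac{\mathcal E(t)}{\mathcal E(0)}\right)^2 . \tag{21}
$$

In the Dirichlet case we assume from now on that $\mathcal E$ has no zero, and we make this choice.

### 4.4 All orders

Let $n\geq1$. Suppose $(u,p,\alpha)$ are fixed below order $n$, Eqs. (11) and (12) hold below order $n$, and Eq. (18) holds through order $n$.

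Since $\int_Ss_n=0$, we can solve $\nabla^2\psi=s_n$. We put $u_{(n)}=\tilde u+d\psi$, with $\tilde u$ divergence-free. This solves Eq. (11) at order $n$. By the last paragraph of Sec. 4.2, Eq. (12) at order $n$ takes the form

$$
\partial_t\tilde u+\Delta_H\tilde u+A\tilde u+dp_{(n)}=J_n .
$$

Here $\Delta_H\geq0$ is the Hodge Laplacian of $\Omega$, $(A\tilde u)_i=\mathcal L_v\tilde u_i+\mathcal L_{\tilde u}v_i-2R_i{}^j\tilde u_j$, and $J_n$ is known and smooth. The coefficient $\alpha_{(n)}$ does not appear.

Project this equation onto divergence-free forms. The projector commutes with $\Delta_H$ and is bounded on every Sobolev space $H^s$. The operator $A$ is of first order, and $e^{-t\Delta_H}$ maps $H^{s-1}$ to $H^s$ with norm $O(t^{-1/2})$. Duhamel's formula is thus a linear Volterra equation with an integrable kernel. With $\tilde u(0)=0$, it has a unique solution on all of $[0,t_*]$ in every $H^s$. The equation itself then gives smoothness in $t$. The gradient part of the equation fixes $p_{(n)}$ up to its spatial mean.

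It remains to satisfy Eq. (18) at order $n+1$.

*Conformal case.* The only undetermined quantity is the mean of $p_{(n)}$. By Eqs. (15) and (17), the condition says that $D\,\partial_t\int_Sp_{(n)}$ equals a known function, and we integrate it. This confirms the mechanism suggested in [9].

*Dirichlet case.* We set the mean of $p_{(n)}$ to zero, which leaves only $\alpha_{(n)}$. It contributes $-\partial_t(\mathcal E\alpha_{(n)}/\alpha_0^2)$ to the left side of Eq. (18), through Eq. (15). It contributes $\dot{\mathcal E}\alpha_{(n)}/\alpha_0^2$ to the right side, through $\kappa^{-1}$. The condition is therefore

$$
\frac1{\mathcal E}\,\frac{d}{dt}\left(\frac{\mathcal E^2\alpha_{(n)}}{\alpha_0^2}\right)=\text{a known smooth function of }t .
$$

It has a smooth solution because $\mathcal E\neq0$.

This closes the induction. The EFE and either boundary condition are solved to all orders, with coefficients that are smooth across the horizon.

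## 5 From the expansion to exact spacetimes

The result of this section is original, though its tools are not. Convergent expansions about analytic horizons generated by a Killing field go back to Moncrief [14]. Formal expansions about general null hypersurfaces are studied in [15].

Our horizon evolves for a time of order $1/\lambda$ in units of its inverse surface gravity, and we need a solution reaching $\Sigma_c$ throughout that time. The required uniformity comes from the red-shift [16], which damps every Taylor coefficient of $X$. We combine it with Nagumo's norms [17] and with analytic approximation of smooth data, in the manner of Moser [18].

We call a $\lambda$-dependent field *bounded* if each of its derivatives is bounded uniformly as $\lambda\to0$. We call it *negligible* if each derivative is $O(\lambda^m)$ for every $m$. Both notions include the field itself. Constants $C$ do not depend on $\lambda$, and $\delta=\lambda^{1/4}$.

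### 5.1 An analytic approximate solution

**Summation.** Replace each series of Sec. 4 by $\sum_n\varrho(\lambda/\lambda_n)\lambda^n\psi_{(n)}$, where $\varrho$ is a cutoff function equal to one near zero. By Borel's lemma, if $\lambda_n\to0$ fast enough, these sums have the original series as asymptotic expansions, with all derivatives, for complex $|r|\leq5$. They are bounded. They satisfy Eqs. (7)–(9), (11), (12), $a=0$ and the boundary conditions up to negligible errors. From now on $\alpha,\beta,\varphi$ denote these sums.

**Comoving coordinates.** Pull everything back by the flow of $V$, which is bounded and has a bounded inverse. The equations keep their form, now with $V=0$.

**Smoothing.** By Whitney's theorem, we may regard $S$ as an analytic submanifold of a Euclidean space. A tensor on $S$ is then an array of functions. Extend these by a fixed linear extension operator to periodic functions on a box containing $S$. Discard the Fourier modes with $|\xi|>1/\delta$, restrict to $S$, and project tangentially. We denote the resulting fields by hats.

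The Fourier coefficients decay faster than any power of $|\xi|$, uniformly in $\lambda$. Hence smoothing changes each field negligibly.

Cover $S$ by the interiors of finitely many closed balls $\mathcal U$ in analytic charts, and set

$$
\mathcal U_b=\{x\in\mathbb C^D:\operatorname{dist}(x,\mathcal U)<b\,\delta\}.
$$

For fixed $b$, the retained exponentials are uniformly bounded on $\mathcal U_b$. The hatted fields are therefore holomorphic and bounded there. So are $\hat q^{-1}$ and $\hat h^{-1}$, because $\hat q$ and $\hat h$ lie within $O(\delta)$ of uniformly positive real matrices.

The errors in the equations remain negligible on $\mathcal U_b$. Indeed, they are negligible at real points, and each of their derivatives is $O(1/\lambda)$ on $\mathcal U_b$. Taylor's formula of order $s$ about the nearest point of $\mathcal U$ leaves a remainder $O(\delta^s/\lambda)$, and $s$ is arbitrary.

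Below, $x$- and $r$-derivatives are estimated by Cauchy's inequality, which costs only powers of $\delta$. This shrinks the domain finitely many times. We start with $b$ large and end with $b=2$ and $|r|\leq4$.

### 5.2 Solving the constraints exactly

Take $p=\hat p$ and $q=y^2\hat q$. With $V=0$, Eq. (11) becomes the linear equation

$$
D\ddot y=\left(\frac{D\kappa}{2\lambda}-2\hat\Theta\right)\dot y+\hat z\,y .
$$

Here $\hat\Theta$ and $\hat B$ are computed from $\hat q$, and $\hat z=\kappa\hat\Theta/2\lambda-\partial_t\hat\Theta-|\hat B|^2$ is negligible.

We integrate *backward* from $y(t_*)=1$, $\dot y(t_*)=0$. The coefficient of $\dot y$ has positive real part for small $\lambda$, so

$$
|\dot y(t)|\leq\frac1D\int_t^{t_*}|\hat z\,y|\,dt .
$$

By Gronwall's inequality, $y-1$ and $\dot y$ are $O(\lambda^m)$ for every $m$. Further time derivatives follow from the equation, at the cost of powers of $\lambda$. Thus $q-\hat q$ is negligible.

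Eq. (12) now prescribes $\partial_t(\sqrt q\,u_i)$. We integrate it from $u(0)=\hat u(0)$, and $u-\hat u$ is negligible too.

Finally, at $t=0$, let $\bar h=q+2\lambda\int_0^r\hat X\,dr$ and $h=\zeta^2\bar h$. The condition $a=0$ becomes

$$
D\zeta''+2\lambda(\operatorname{tr}_{\bar h}\hat X)\,\zeta'=\bar a\,\zeta ,
$$

where $\bar a$ is the negligible value of $a$ for $\bar h$. Take $\zeta=1$ and $\zeta'=0$ at $r=0$. Then $X^{\rm in}=h'/2\lambda$ differs negligibly from $\hat X|_{t=0}$.

### 5.3 Solving the bulk equations exactly

Fix one chart. On $\mathcal U_1$ let $d(x)=1-\operatorname{dist}(x,\mathcal U)/\delta$. For $\psi(t,x)$ continuous, and holomorphic in $x$, define

$$
|\psi|_s=\sup_{[0,t_*]\times\mathcal U_1}d^{\,s}|\psi| .
$$

These norms decrease with $s$. Cauchy's inequality on a disc of radius $\delta\,d(x)/(s+1)$ gives Nagumo's estimate

$$
|\partial\psi|_{s+1}\leq e\,(s+1)\,\delta^{-1}|\psi|_s , \tag{22}
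$$

where $\partial$ is any $x$-derivative. For $\psi=\sum_m\psi_m(t,x)\,r^m$, define two complete norms,

$$
\|\psi\|=\sum_{m\geq0}3^m|\psi_m|_{2m},\qquad \|\psi\|_-=\sum_{m\geq0}\frac{3^m}{m+1}|\psi_m|_{2m}.
$$

Write $I=\int_0^r dr$. Directly from the definitions,

$$
\begin{gathered}
\|\phi\psi\|\leq\|\phi\|\|\psi\|,\qquad \|\phi\psi\|_-\leq\|\phi\|\|\psi\|_-,\qquad \|r\psi\|\leq3\|\psi\|,\\
\|r^{-1}I\psi\|=\|\psi\|_-\leq\|\psi\|,\qquad \|(r\psi)'\|_-=\|\psi\| .
\end{gathered}\tag{23}
$$

Applying Eq. (22) to each coefficient gives

$$
\|\partial I\psi\|+\|r\,\partial\psi\|_-\leq C\delta^{-1}\|\psi\|,\qquad \|\partial^2I\psi\|_-\leq C\delta^{-2}\|\psi\| . \tag{24}
$$

For the last bound, two derivatives of $\psi_m$ cost $e^2(2m+1)(2m+2)\delta^{-2}$. The integration and the weaker norm together supply the factor $1/[(m+1)(m+2)]$.

Now let $W$ solve $2\lambda\dot W+\alpha(rW)'=G$. Its coefficients obey

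$$
2\lambda\dot W_m+(m+1)\,\alpha\,W_m=G_m .
$$

Since $\alpha>0$, these equations are damped, which is the red-shift. At each $x$ we get $|W_m|\leq|W_m(0)|+\sup_t|G_m|/[(m+1)\min\alpha]$. Hence

$$
\|W\|\leq\big\|W|_{t=0}\big\|+\frac{\|G\|_-}{\min\alpha}, \tag{25}
$$

*uniformly in $\lambda$.*

Consider the ball $\|X-\hat X\|\leq1$ of symmetric tensors that are real at real points. For $X$ in this ball, solve Eqs. (7) with the data of Sec. 5.2. Eq. (8) then reads

$$
2\lambda\dot X+\alpha(rX)'=G[X],\qquad G[X]=Q-2\lambda\mathcal L_UX-\big((f-\alpha r)X\big)' . \tag{26}
$$

For a quantity $\Phi$ depending on $X$, we write $\|\Phi\|\lesssim\varepsilon$ if both its norm and its Lipschitz constant on the ball are at most $C\varepsilon$. We use the same notation for $\|\cdot\|_-$. By Eq. (23), such bounds multiply. The field $X$, the horizon data and the derivatives of the data are all $\lesssim1$. We estimate the other fields in turn.

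**The metric $h$.** From $h-q=2\lambda IX$,

$$
\|h-q\|\lesssim\lambda,\qquad \|\partial(h-q)\|\lesssim\lambda/\delta,\qquad \|\partial^2(h-q)\|_-\lesssim\lambda/\delta^2 .
$$

A Neumann series gives $\|h^{-1}-q^{-1}\|\lesssim\lambda$. The Ricci tensor is linear in $\partial^2h$, so $\|R_{ij}[h]-R_{ij}[q]\|_-\lesssim\lambda/\delta^2$.

**The form $w$.** Writing its equation in divergence form, and suppressing indices and numerical factors,

$$
w+u=\lambda\,\partial I(h^{-1}X)+\lambda\,I\left(h^{-2}\,\partial h\,X+h^{-1}Xw\right).
$$

This is linear in $w$, with an operator of norm $O(\lambda)$. Hence $\|w+u\|\lesssim\lambda/\delta$. Differentiating the identity gives $\|\partial(w+u)\|_-\lesssim\lambda/\delta^2$.

**The shift $U$.** Since $V=0$, we have $U=I(h^{-1}w)$. Thus $\|U/r\|\lesssim1$ and $\|\partial U\|\lesssim1/\delta$. Writing $U\partial X=(U/r)(r\partial X)$, we obtain $\|\mathcal L_UX\|_-\lesssim1/\delta$.

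**The tensor $Y$.** Its equation is linear in $Y$, with coefficients $\lesssim\lambda$ and a source $\lesssim1$ in $\|\cdot\|_-$. Hence $\|Y\|\lesssim1$. It follows that $\|Z\|_-\lesssim1$ and $\|Q-\mathring Q\|_-\lesssim\lambda/\delta^2$. Here $\mathring Q$ depends only on $q$ and $u$.

**The function $f$.** We have $f-\alpha r=\lambda(pr+I^2Z)$, so $\|(f-\alpha r)/r\|\lesssim\lambda$. By Eq. (23), $\|((f-\alpha r)X)'\|_-\lesssim\lambda$.

Adding these bounds,

$$
\|G[X]-\mathring Q\|_-\lesssim\lambda/\delta^2=\sqrt\lambda . \tag{27}
$$

Let $\mathcal TX$ be the solution $W$ of $2\lambda\dot W+\alpha(rW)'=G[X]$ with $W|_{t=0}=X^{\rm in}$. By Eqs. (25) and (27), $\mathcal T$ has Lipschitz constant $C\sqrt\lambda$.

Next, $\mathcal T$ barely moves $\hat X$. The fields obtained from $X=\hat X$ and the hatted fields solve the same nested linear equations (7), up to negligible data and sources. They therefore differ negligibly on $|r|\leq4$, and $\hat X$ solves Eq. (26) there up to a negligible error. Since $\|\psi\|\leq4\sup_{|r|\leq4}|\psi|$, Eq. (25) gives $\|\mathcal T\hat X-\hat X\|=O(\lambda^m)$ for every $m$.

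For small $\lambda$, therefore, $\mathcal T$ is a contraction of the ball. Its fixed point solves Eqs. (7)–(9) and obeys

$$
\|X-\hat X\|=O(\lambda^m)\qquad\text{for every }m. \tag{28}
$$

### 5.4 Assembling the spacetime

On $\mathcal U$ we have $d=1$, and Eq. (22) gives $|\partial^s\psi_m|\leq[e(2m+s)/\delta]^s|\psi_m|_{2m}$. By Eq. (28), all $(r,x)$-derivatives of $X-\hat X$ are then smaller than every power of $\lambda$ for $|r|\leq2$. Eqs. (7) transfer this to the other fields.

Eq. (8) supplies one time derivative of $X$, at the cost of a factor $1/\lambda$, and Eqs. (7) pass it on to the other fields. Iterating, the solution is smooth and differs negligibly from the hatted fields.

The solutions in different charts agree on overlaps. Indeed, the equations and the data are tensorial. Since $U$ and $f$ vanish at $r=0$, the coefficient of $r^m$ in Eq. (8) is a linear ordinary differential equation in $t$ for $X_m$. By Eqs. (7), its coefficients and source involve only the data and $X_0,\dots,X_{m-1}$. Each $X_m$ is thus uniquely determined.

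We have obtained a smooth Lorentzian metric on $M$, with $f=r(\alpha+O(\lambda))$. It satisfies Eqs. (11) and (12), and $a|_{t=0}=0$. By Sec. 3, it solves all the EFE exactly.

Finally, we undo the flow of Sec. 5.1. The metric differs negligibly from the Borel sum, so it meets the boundary conditions up to negligible errors.

## 6 The dual fluid

We now read off the fluid and collect the results, which are original. The Brown–York tensor [19] is $T_{ab}=2(K\gamma_{ab}-K_{ab})$, with $a,b$ running over $(\tau,x^i)$.

Let $\nu=d(r-\lambda\beta)$. For vectors tangent to $\Sigma_c$ we have $K(\xi,\eta)=-\nu(\bar\nabla_\xi\eta)/|\nu|$, where $\bar\nabla$ is the spacetime connection and $|\nu|^2=\alpha/\lambda+O(1)$. The coordinate tangent vectors are $\partial_i+O(\lambda)k$ and $N+O(\lambda)$. Eq. (A.1) gives

$$
-\nu(\bar\nabla_i\partial_j)=B_{ij}+fX_{ij}+O(\lambda),\qquad -\nu(\bar\nabla_iN)=-\frac{f}{2\lambda}w_i+O(1).
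$$

The corrections to the tangent vectors affect only the error terms. Thus $K_{ij}=\sqrt{\lambda/\alpha}\,(\mathring Q_{ij}+O(\lambda))$ and $K_{\tau i}=\frac12v_i+O(\lambda)$. For both boundary conditions,

$$
T^\tau{}_i=v_i+O(\lambda),\qquad T_{\tau\tau}=\sqrt{\lambda/\alpha}\,\left(v^2-2R+4\Lambda+O(\lambda)\right). \tag{29}
$$

In the Dirichlet case, Eq. (16) also gives

$$
T_{ij}=\sqrt{\frac\alpha\lambda}\,\Omega_{ij}+\sqrt{\frac\lambda\alpha}\left[\Big(P-\frac{\dot\alpha}{\alpha}-2\Lambda\Big)\Omega_{ij}+v_iv_j-2\sigma_{ij}-2R_{ij}+R\,\Omega_{ij}+O(\lambda)\right]. \tag{30}
$$

The curvature terms, which are absent in [6], form the Einstein tensor of $\Omega$. It is divergence-free, which explains why an arbitrary horizon geometry exerts no extra force in Eq. (1).

We have proved the following.

> **Theorem.** Let $(S,\Omega)$ be a smooth, closed, connected Riemannian manifold of dimension $D\geq2$, let $\Lambda\in\mathbb R$, and let $v$ be a smooth solution of Eq. (1) on $[0,t_*]$. Choose the conformal or the Dirichlet boundary condition. In the Dirichlet case, assume that $\mathcal E$ has no zero on $[0,t_*]$. Then for every sufficiently small $\lambda$ there are a smooth metric (2) on $M$ and a timelike surface $\Sigma_c$ such that:
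>
> 1. The vacuum EFE with cosmological constant $\Lambda$ hold exactly, and $r=0$ is a regular null hypersurface with positive surface gravity.
> 2. The boundary condition holds on $\Sigma_c$ up to an error that is $O(\lambda^m)$ for every $m$, with all derivatives.
> 3. The series of Sec. 4 are the asymptotic expansions of $h$, $U$ and $f$. In particular,
> $$h=\Omega+O(\lambda),\qquad U=(1-r)v+O(\lambda),\qquad f=\alpha_0r+O(\lambda).$$
> Here $\alpha_0=1$ in the conformal case, and $\alpha_0$ is given by Eq. (21) in the Dirichlet case.
> 4. The Brown–York tensor obeys Eq. (29), and in the Dirichlet case Eq. (30), uniformly on $[0,t_*]\times S$.

**The Dirichlet hypothesis is sharp.** Consider any family of vacuum metrics (2) with a smooth expansion in $\lambda$ that begins as in item 3, for some $\alpha_0(t)>0$. Suppose that $h=\Omega+O(\lambda^2)$ on a surface $r=1+O(\lambda)$. The derivation of Eq. (20) used nothing more, so $\mathcal E^2/\alpha_0$ is constant. If the flow dissipates at all, $\mathcal E$ is not identically zero, and this constant is positive. Hence $\mathcal E$ never vanishes.

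The mechanism is energy conservation. By Eq. (29), the total energy on $\Sigma_c$ is $2\sqrt{\lambda/\alpha}\,\mathcal E$ at leading order. Viscosity lowers $\mathcal E$, and the surface gravity adjusts to compensate. Meanwhile the horizon area equals

$$
\operatorname{Vol}(S,\Omega)+\lambda\,\frac{\mathcal E(0)^2}{\mathcal E(t)}+O(\lambda^2).
$$

Its first-order term grows although the area of the cutoff stays fixed.

For example, take $D=2$, $\Lambda=0$ and any metric on the sphere. The Gauss–Bonnet theorem gives $\mathcal E=\frac12\int_Sv^2-8\pi$. Every flow with $\int_Sv^2<16\pi$ initially therefore has a Dirichlet dual on every finite time interval.

## 7 Conclusion

We arranged the EFE so that only one bulk equation contains time derivatives. We solved them to all orders, and then used the red-shift to correct the expansion to an exact solution. The original results are:

- **Sec. 4.3:** the evolution law (21) for the surface gravity, which removes the Dirichlet obstruction.
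- **Sec. 4.4:** the all-orders expansion on any closed horizon. It answers the question left open in [9, 10] and removes both restrictions of [6, 7].
- **Secs. 5 and 6:** exact vacuum spacetimes dual to every smooth NS flow, and the sharp condition for a dissipative flow to have a Dirichlet dual.

The theorem has limits. The boundary conditions hold beyond all orders in $\lambda$, but we have not imposed them exactly. That is a delicate initial boundary value problem even for short times [20]. We do not claim that the $\lambda$-expansion converges, or that the spacetimes are stable or extend to an asymptotic region. Finally, how small $\lambda$ must be depends on the flow and on $t_*$, so the theorem does not reach a time at which the flow becomes singular.

## Bibliography

[1] T. Damour, *Surface effects in black hole physics*, Proceedings of the Second Marcel Grossmann Meeting, North-Holland (1982).

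[2] R. H. Price and K. S. Thorne, Phys. Rev. D **33** (1986) 915.

[3] I. Bredberg, C. Keeler, V. Lysov and A. Strominger, *From Navier–Stokes to Einstein*, arXiv:1101.2451.

[4] G. Compère, P. McFadden, K. Skenderis and M. Taylor, *The holographic fluid dual to vacuum Einstein gravity*, arXiv:1103.3022.

[5] D. Grumiller, A. Pérez, M. M. Sheikh-Jabbari, R. Troncoso and C. Zwikel, *Spacetime structure near generic horizons and soft hair*, arXiv:1908.09833.

[6] A. J. Ferreira-Martins, *Gravity and its wonders: braneworlds and holography*, arXiv:2105.10062.

[7] A. J. Ferreira-Martins and R. da Rocha, *Generalized Navier–Stokes equations and soft hairy horizons in fluid/gravity correspondence*, arXiv:2104.02833.

[8] T.-Z. Huang, Y. Ling, W.-J. Pan, Y. Tian and X.-N. Wu, *From Petrov–Einstein to Navier–Stokes in spatially curved spacetime*, arXiv:1107.1464.

[9] I. Bredberg and A. Strominger, *Black holes as incompressible fluids on the sphere*, arXiv:1106.3084.

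[10] D. Anninos, T. Anous, I. Bredberg and G. S. Ng, *Incompressible fluids of the de Sitter horizon and beyond*, arXiv:1110.3792.

[11] D. Anninos, D. A. Galante, S. Georgescu, C. Maneerat and A. Svesko, *The stretched horizon limit*, arXiv:2512.16738.

[12] V. Moncrief and J. Isenberg, *Symmetries of cosmological Cauchy horizons*, Commun. Math. Phys. **89** (1983) 387.

[13] P. M. Chesler and L. G. Yaffe, *Numerical solution of gravitational dynamics in asymptotically anti-de Sitter spacetimes*, arXiv:1309.1439.

[14] V. Moncrief, *Neighborhoods of Cauchy horizons in cosmological spacetimes with one Killing field*, Ann. Phys. **141** (1982) 83.

[15] M. Mars and G. Sánchez-Pérez, *Transverse expansion of the metric at null hypersurfaces I, II*, arXiv:2405.05377, arXiv:2501.03983.

[16] M. Dafermos and I. Rodnianski, *The red-shift effect and radiation decay on black hole spacetimes*, arXiv:gr-qc/0512119.

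[17] M. Nagumo, *Über das Anfangswertproblem partieller Differentialgleichungen*, Japan. J. Math. **18** (1942) 41.

[18] J. Moser, *A rapidly convergent iteration method and non-linear partial differential equations I, II*, Ann. Scuola Norm. Sup. Pisa **20** (1966) 265, 499.

[19] J. D. Brown and J. W. York, Phys. Rev. D **47** (1993) 1407.

[20] Z. An and M. T. Anderson, *Well-posed geometric boundary data in General Relativity I, III*, arXiv:2505.07128, arXiv:2503.12599.

[21] E. Gourgoulhon and J. L. Jaramillo, *A 3+1 perspective on null hypersurfaces and isolated horizons*, Phys. Rep. **423** (2006) 159.

## Appendix A: Connection and Ricci tensor near the horizon

Write $F=f/\lambda$ and $\chi=\lambda X$, and let $\xi,\eta$ be tangent to $S$. We use $h$ to identify forms with vectors, and symmetric tensors with linear maps. The relevant commutators are

$$
[k,\ell]=w+\tfrac12F'k,\qquad [\ell,\xi]=\mathcal L_N\xi+\tfrac12F\xi'-\tfrac12\xi(F)\,k .
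$$

Koszul's formula then gives

$$
\begin{gathered}
\bar\nabla_\xi\eta=\nabla_\xi\eta-\chi(\xi,\eta)\,\ell-Y(\xi,\eta)\,k,\\
\bar\nabla_\xi k=\chi\xi-\tfrac12w(\xi)k,\qquad \bar\nabla_\xi\ell=Y\xi+\tfrac12w(\xi)\ell,\\
\bar\nabla_kk=0,\qquad \bar\nabla_k\ell=\tfrac12w,\\
\bar\nabla_\ell k=-\tfrac12w-\tfrac12F'k,\qquad \bar\nabla_\ell\ell=\tfrac12F'\ell+\tfrac12\nabla F .
\end{gathered}\tag{A.1}
$$

For arbitrary vectors $A_1,\dots,A_4$, let

$$
\mathrm{Rm}(A_1,A_2,A_3,A_4)=g\big(([\bar\nabla_{A_1},\bar\nabla_{A_2}]-\bar\nabla_{[A_1,A_2]})A_4,\,A_3\big).
$$

Substituting Eq. (A.1), we find

$$
\begin{aligned}
h^{ll'}\mathrm{Rm}(\partial_l,\partial_i,\partial_{l'},\partial_j)&=R_{ij}+(\chi Y+Y\chi-Y\operatorname{tr}\chi-\chi\operatorname{tr}Y)_{ij},\\
\mathrm{Rm}(\ell,\partial_i,k,\partial_j)&=-\mathcal L_N\chi_{ij}-\tfrac12(F\chi_{ij})'+(\chi Y)_{ij}-\tfrac14w_iw_j-\tfrac12\nabla_iw_j,\\
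\mathrm{Rm}(\ell,k,k,\ell)&=-\tfrac12F''+\tfrac34|w|^2 .
\end{aligned}
$$

The component $\mathrm{Ric}_{ij}$ is the first line plus twice the symmetric part of the second. The combination $2\,\mathrm{Ric}(k,\ell)-h^{ij}\mathrm{Ric}_{ij}$ is twice the third line minus the trace of the first. In the notation of Eq. (6),

$$
E_{ij}=Q_{ij}-2\lambda\mathcal L_NX_{ij}-(fX_{ij})',\qquad 2E(k,\ell)-h^{ij}E_{ij}=Z-f''/\lambda .
$$

The other components follow from the Raychaudhuri and Damour identities [1, 21]. Suppose a null hypersurface has a generator $L$ that carries its sections into one another, with $\bar\nabla_LL=\varkappa L$ and $\bar\nabla_\xi L=H\xi+\omega(\xi)L$. Then

$$
\begin{aligned}
\mathrm{Ric}(L,L)&=\varkappa\operatorname{tr}H-L(\operatorname{tr}H)-|H|^2,\\
\mathrm{Ric}(L,\partial_i)&=(\mathcal L_L+\operatorname{tr}H)\,\omega_i+\nabla^jH_{ij}-\partial_i(\varkappa+\operatorname{tr}H).
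\end{aligned}
$$

On the surfaces of constant $t$, we have $(L,\varkappa,H,\omega)=(k,\,0,\,\chi,\,-w/2)$. This gives the expression for $a$ in Eq. (10) and the equation for $w$ in Eq. (7). On the horizon, we have $(L,\varkappa,H,\omega)=(\ell,\,\kappa/2\lambda,\,B,\,-u/2)$. This gives Eqs. (11) and (12).
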